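\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{{\restriction}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coll}{Coll}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Universal graphs on $\aleph_{\omega+1}$ without anticipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cummings, D{\v z}amonja and Morgan: relative to a supercompact cardinal, it is consistent that $\aleph_\omega$ is strong limit, $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+3}$, and some $\aleph_{\omega+2}$ graphs on $\aleph_{\omega+1}$ are jointly universal. The preparatory forcing makes no reference to the Prikry forcing which follows it.
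\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an infinite cardinal. A family of graphs of size $\mu$ is \emph{jointly universal} if each graph of size $\mu$ has an induced copy inside some member of the family, and $u_\mu$ is the least cardinality of such a family. When $2^\kappa=\kappa^+$ a saturated graph shows that $u_{\kappa^+}=1$. The interesting problem is to keep $u_{\kappa^+}$ small while $2^\kappa$ is large.

For regular $\kappa$ this was done by Shelah \cite{Sh175a, Sh457} and by D{\v z}amonja and Shelah \cite{DzShModels}. For $\kappa$ singular and strong limit the following results are known, all starting from a supercompact cardinal.
\begin{enumerate}
\item D{\v z}amonja and Shelah \cite{DzShGraphs} obtained $u_{\kappa^+}\le\kappa^{++}<2^\kappa$ with $\cf(\kappa)=\omega$. Cummings, D{\v z}amonja, Magidor, Morgan and Shelah \cite{Five} extended this to uncountable cofinalities.
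\item Cummings, D{\v z}amonja and Morgan \cite{CDM} obtained the same conclusion for $\kappa=\aleph_\omega$, and Davis \cite{Davis} for $\kappa=\aleph_{\omega_1}$.
\item Po\'or and Shelah \cite{PoSh} obtained a single universal graph at a regular cardinal strictly between $\kappa$ and $2^\kappa$, without collapsing $\kappa$ to a small cardinal.
\end{enumerate}
These constructions first prepare a large cardinal $\kappa$ and then make it singular, and the preparation has to control the measures which will be used in the second step. In \cite{CDM} a diamond sequence guesses a measure and a filter, the iterands add names for embeddings relative to the guesses, and a master condition argument shows that enough guesses can be used.

We prove the theorem of \cite{CDM}, from the same hypothesis, with no such control. The theorem asserts the consistency of ``$\aleph_\omega$ is strong limit, $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+3}$ and $u_{\aleph_{\omega+1}}\le\aleph_{\omega+2}$''.

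We first force a small universal family for colourings of pairs from $\kappa^+$ with $\kappa$ colours. Since the forcing is $\kappa$-directed closed, Laver's theorem keeps $\kappa$ supercompact. We then take any suitable supercompactness embedding and use it to define a $\kappa^+$-cc Prikry forcing with collapses. In the resulting extension there is one function $d:\kappa\to 2$ such that every function from $\kappa$ to $2$ has the form $d\circ c$ with $c$ in the ground model.

The key point is that this property and the chain condition are enough. In a graph on $\kappa^+$, the edges going down from a vertex $\alpha$ form a set of size at most $\kappa$, so they are described by one ground model function $c$. The ground model can list $\kappa$ candidates for this $c$. We replace $\alpha$ by $\kappa$ vertices, one for each candidate, and embed the resulting colouring in the ground model. The correct copy of each vertex is selected afterwards, in the extension.

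The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{filtersection} we derive a filter from a supercompactness embedding.
\item In Section \ref{psection} we define the Prikry forcing $\mathbb P$ and obtain $d$.
\item In Section \ref{qsection} we define a forcing $\mathbb Q$ which amalgamates colourings.
\item In Section \ref{mainsection} we iterate $\mathbb Q$.
\item In Section \ref{graphsection} we pass from colourings to graphs and prove the theorem.
\item In Section \ref{after} we comment on the scope of the argument.
\end{itemize}
Sections \ref{qsection} and \ref{mainsection} are independent of Sections \ref{filtersection} and \ref{psection}. Apart from textbook facts about forcing, we quote only the two standard results on supercompactness stated in Section \ref{graphsection}.

\begin{remark}
The closest earlier argument is that of Po\'or and Shelah \cite[\S\S1--2]{PoSh}, and the idea of using $\kappa$ colours as codes for truth values in a Prikry extension is taken from there. They treat all the edges of a graph at once, which requires a normal measure that is highly directed modulo bounded sets, and their preparation has to produce such a measure. Our contribution is Lemma \ref{transfer}, which removes this requirement at $\kappa^+$, together with Lemma \ref{decoding}, which makes it applicable in the presence of collapses.

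Prikry forcing with collapses is due to Magidor \cite{Magidor}. Guiding the collapses by a non-generic filter is an idea of Foreman and Woodin \cite{FoWo}; our $\mathbb P$ is a variant of the poset in \cite{CDM}, written with open sets in place of Boolean values. The poset $\mathbb Q$ is essentially the one in \cite{CDM} with everything concerning Prikry forcing deleted. Amalgamating along the branches of a tree, and doing so $\kappa^{++}$ times, goes back to \cite{Sh457, DzShModels}.
\end{remark}

Throughout, $\lambda=\kappa^{+3}$, and $q\le p$ means that $q$ is stronger than $p$. A poset is \emph{$\kappa$-directed closed} if every directed subset of size less than $\kappa$ has a lower bound.

\section{Open sets and filters} \label{filtersection}

In this section and the next we assume that $2^\kappa=\lambda$ and that $\kappa$ is $\lambda$-supercompact.

For $\alpha<\kappa$ which is either $\omega$ or inaccessible, let $\mathbb C(\alpha)$ be the L\'evy collapse $\coll(\alpha^{+4},{<}\kappa)$. Its conditions are the partial functions $p$ on $\alpha^{+4}\times\kappa$ with $|p|<\alpha^{+4}$ and $p(\nu,\beta)<\beta$ for all $(\nu,\beta)\in\dom(p)$. It is an $\alpha^{+4}$-closed and $\kappa$-cc subset of $V_\kappa$.

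\begin{definition}
A \emph{point} is a pair $x=(\alpha,p)$ with $p\in\mathbb C(\alpha)$, and we write $\alpha_x=\alpha$. Let $X$ be the set of points, and let $X_\gamma=\{x\in X:\alpha_x\ge\gamma\}$. We put $(\alpha',p')\le(\alpha,p)$ when $\alpha'=\alpha$ and $p'\supseteq p$. A set $A\subseteq X$ is \emph{open} if it is closed downwards, and
\[
A^\perp=\{x\in X:\text{no $y\le x$ belongs to $A$}\}.
\]
For a family $\langle A_z:z\in I\rangle$ of open sets with $I\subseteq V_\kappa$, we let
\[
\triangle_{z\in I}A_z=\{x\in X: x\in A_z\text{ for all }z\in I\cap V_{\alpha_x}\}.
\]
\end{definition}

The sets $X_\gamma$, $A^\perp$ and $\triangle_{z\in I}A_z$ are all open.

\begin{lemma} \label{filter}
There is a family $\mathcal F$ of nonempty open sets such that:
\begin{enumerate}
\item[I.] $\mathcal F$ is closed under finite intersections and contains $X_\gamma$ for every $\gamma<\kappa$.
\item[II.] If $I\subseteq V_\kappa$ and $A_z\in\mathcal F$ for all $z\in I$, then $\triangle_{z\in I}A_z\in\mathcal F$.
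\item[III.] For every open $A$, either $A\in\mathcal F$ or $A^\perp\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$. Then $(\kappa^{+4})^M=\lambda^+$, and the poset $\mathbb C=\coll(\kappa^{+4},{<}j(\kappa))^M$ is $\lambda^+$-closed in $V$. For each open $A$, the set
\[
\{p\in\mathbb C:(\kappa,p)\in j(A)\cup j(A^\perp)\}
\]
is dense and open in $\mathbb C$ by elementarity. There are at most $2^\kappa=\lambda$ open sets, so some $p^*\in\mathbb C$ lies in all these dense sets. Let $\mathcal F$ consist of the open $A$ with $(\kappa,p^*)\in j(A)$. Properties I and III are immediate. Property II holds because $j(I)\cap V_\kappa=I$, and for $z\in I$ the entry of $j(\langle A_y:y\in I\rangle)$ at $z$ is $j(A_z)$.
\end{proof}

\section{The forcing $\mathbb P$ and its properties} \label{psection}

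\subsection{The forcing}

Fix $\mathcal F$ as in Lemma \ref{filter}.

\begin{definition}
A \emph{lower part} is a nonempty finite sequence of points $s=\langle x_0,\dots,x_k\rangle$ such that $\alpha_{x_0}=\omega$ and $x_i\in V_{\alpha_{x_{i+1}}}$ for $i<k$. Its \emph{shape} is the increasing sequence $\langle\alpha_{x_0},\dots,\alpha_{x_k}\rangle$. For lower parts, $s'\le s$ means that $s'$ and $s$ have the same shape and that each entry of $s'$ is below the corresponding entry of $s$.
\end{definition}

If $s$ is a lower part and $x$ is a point, then $s\cat x$ is a lower part exactly when $s\in V_{\alpha_x}$. The lower parts of a given shape $\sigma=\langle\alpha_0,\dots,\alpha_k\rangle$ form a poset $S_\sigma$. It is the product of $\mathbb C(\alpha_k)$ with a poset of size less than $\kappa$, so it is $\kappa$-cc. Two compatible elements of $S_\sigma$ have a greatest lower bound, obtained by taking unions of the collapsing conditions.

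\begin{definition}
Conditions in $\mathbb P$ are pairs $(s,A)$, where $s$ is a lower part and $A\in\mathcal F$. We put $(t,B)\le(s,A)$ when $B\subseteq A$ and $t=s'\cat u$, where $s'\le s$ and $u$ is a possibly empty sequence of points of $A$.
\end{definition}

The ordering is transitive because the sets in $\mathcal F$ are open. Conditions with the same lower part are compatible, so $\mathbb P$ is $\kappa^+$-cc. Also $|\mathbb P|\le\lambda$.

Let $H$ be $\mathbb P$-generic. By Property I, a lower part can always be lengthened by a point with arbitrarily large ordinal. So the shapes occurring in $H$ form a sequence $\omega=\kappa_0<\kappa_1<\cdots$ which is cofinal in $\kappa$. By density, for each $\beta\in[\kappa_n^{+4},\kappa_{n+1})$ the collapsing conditions in position $n$ provide a map from $\kappa_n^{+4}$ onto $\beta$, where the successors are computed in $V$. Hence in $V[H]$ only finitely many infinite cardinals lie below each $\kappa_n$.

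\subsection{The Prikry Lemma}

\begin{lemma}[Prikry Lemma] \label{prikry}
For every sentence $\varphi$ of the forcing language there is $A\in\mathcal F$ such that every lower part $s$ has some $s'\le s$ for which $(s',A)$ decides $\varphi$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of lower parts $s$ for which there is $B_s\in\mathcal F$ with $(s,B_s)\forces\varphi$. This set is closed downwards. Let $B=\triangle_{s\in Y}B_s$.

If $s\in Y$ then $(s,B)\forces\varphi$. Indeed, suppose $(s'\cat u,D)\le(s,B)$ with $s'\le s$. Each entry $x$ of $u$ has $s\in V_{\alpha_x}$, and so lies in $B_s$. Thus $(s'\cat u,D\cap B_s)$ is a further extension which is below $(s,B_s)$.

For any lower part $s$, the set $E_s=\{x\in X:s\cat x\in Y\}$ is open. Suppose that $E_s\in\mathcal F$. Every extension of $(s,B\cap E_s)$ with a longer lower part is below $(s\cat x,B)$ for some $x\in E_s$, and therefore forces $\varphi$. Such extensions are dense below $(s,B\cap E_s)$, so $s\in Y$. By Property III it follows that $E_s^\perp\in\mathcal F$ whenever $s\notin Y$, and we let
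\[
A=B\cap\triangle_{s\notin Y}E_s^\perp .
\]
If $s\notin Y$, $x\in A$ and $s\cat x$ is a lower part, then $x\in E_s^\perp$ and so $s\cat x\notin Y$. By induction, appending finitely many points of $A$ to a lower part outside $Y$ never produces an element of $Y$.

Now let $s$ be any lower part. If some $s'\le s$ is in $Y$, then $(s',A)\forces\varphi$. Otherwise no extension of $(s,A)$ has its lower part in $Y$, and so $(s,A)\forces\neg\varphi$.
\end{proof}

\subsection{Analysing names for subsets of $\kappa$}

Here $V_\kappa$ always denotes the set from the ground model. In $V[H]$ define $d:V_\kappa\to2$ by
\[
d(z)=1\iff\text{there is a pair $(s,\gamma)\in z$ such that $(s,X_\gamma)\in H$.}
\]

\begin{lemma}[Decoding Lemma] \label{decoding}
For every $g:\kappa\to2$ in $V[H]$ there is $c:\kappa\to V_\kappa$ in $V$ such that $g=d\circ c$.
\end{lemma}

\begin{proof}
Let $\dot g$ name a function from $\kappa$ to $2$, and let $(t,B)\in\mathbb P$. It suffices to find $c$ and an extension of $(t,B)$ which forces $\dot g=\dot d\circ c$.

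For each $\delta<\kappa$, let $A_\delta$ be given by Lemma \ref{prikry} for the sentence ``$\dot g(\delta)=1$''. For each shape $\sigma$, choose a maximal antichain $I_{\delta,\sigma}$ of $S_\sigma$ consisting of lower parts $s$ such that $(s,A_\delta)$ decides $\dot g(\delta)$. By the $\kappa$-cc, $I_{\delta,\sigma}\in V_\kappa$. As $\kappa$ is inaccessible, there is a limit ordinal $\gamma_\delta\in(\delta,\kappa)$ such that $t\in V_{\gamma_\delta}$, and $I_{\delta,\sigma}\subseteq V_{\gamma_\delta}$ for all shapes $\sigma\in V_{\gamma_\delta}$. Let $I_\delta$ be the union of the $I_{\delta,\sigma}$ over these shapes, and define
\begin{align*}
c(\delta)&=\{(s,\gamma_\delta): s\in I_\delta\text{ and }(s,A_\delta)\forces\dot g(\delta)=1\},\\
A&=B\cap\triangle_{\delta<\kappa}A_\delta .
\end{align*}
Suppose that $(t,A)\in H$. Fix $\delta<\kappa$ and write $\gamma=\gamma_\delta$.

\medskip
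\noindent Claim One: There is $s\in I_\delta$ with $(s,X_\gamma)\in H$.

\smallskip
We show that the conditions $(s,X_\gamma)$ for $s\in I_\delta$ form a predense set. Given a condition $(r,D)$, write $r=r_0\cat u$, where $r_0$ consists of the entries with ordinal less than $\gamma$. The shape of $r_0$ is in $V_\gamma$, so some $s\in I_\delta$ of that shape is compatible with $r_0$. Let $r_1$ be the greatest lower bound of $s$ and $r_0$. Since $s\in V_\gamma$, the sequence $r_1\cat u$ is still a lower part. Then $(r_1\cat u,D\cap X_\gamma)$ extends both $(r,D)$ and $(s,X_\gamma)$.

\medskip
\noindent Claim Two: If $s\in I_\delta$ and $(s,X_\gamma)\in H$, then $(s,A_\delta)\in H$.

\smallskip
Take $(r,D)\in H$ below both $(s,X_\gamma)$ and $(t,A)$. Then $r=s'\cat u$, where $s'\le s$ and the entries of $u$ are in $X_\gamma$. All ordinals in the shape of $t$ are less than $\gamma$, so the entries of $u$ are also in $A$. Moreover $D\subseteq A\cap X_\gamma$, and $A\cap X_\gamma\subseteq A_\delta$ because $\delta<\gamma$. Hence $(r,D)\le(s,A_\delta)$.

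\medskip
If $d(c(\delta))=1$, then Claim Two gives a condition in $H$ forcing $\dot g(\delta)=1$. If $d(c(\delta))=0$, take $s$ as in Claim One. Then $(s,\gamma)\notin c(\delta)$, so $(s,A_\delta)$ forces $\dot g(\delta)=0$, and this condition is in $H$ by Claim Two.
\end{proof}

\begin{corollary} \label{alephomega}
In $V[H]$, $\kappa=\aleph_\omega$ and $\kappa$ is strong limit.
\end{corollary}

\begin{proof}
Let $\omega\le\theta<\kappa$. By Lemma \ref{decoding}, each function from $\theta$ to $2$ in $V[H]$ is $d\circ c$ for some $c:\theta\to V_\kappa$ in $V$, and in $V$ there are only $\kappa$ such $c$. So $2^{|\theta|}\le|\kappa|$ in $V[H]$. By Cantor's theorem $\kappa$ is still a cardinal. Since $\cf(\kappa)=\omega$, K\"onig's theorem gives $2^{|\theta|}<\kappa$. Thus $\kappa$ is an uncountable strong limit cardinal. Only finitely many infinite cardinals lie below each $\kappa_n$, so $\kappa=\aleph_\omega$.
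\end{proof}

\section{The forcing $\mathbb Q$ and its properties} \label{qsection}

We now change our hypotheses. In this section and the next, $V$ is a model in which $\kappa$ is inaccessible, $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\lambda$. Let $T=({}^{<\kappa^+}2)^V$, so that $|T|=\kappa^+$, and fix distinct functions $b_\xi:\kappa^+\to2$ for $\xi<\lambda$.

A \emph{colouring} of a set $S$ is a function $c:[S]^2\to\kappa$. An \emph{embedding} of $c$ into a colouring $C$ is an injection $e$ with $C\{e(v),e(w)\}=c\{v,w\}$ for all distinct $v,w\in S$. For a partial function $q$ from $\lambda\times\kappa^+$ to $\kappa$ and $(\xi,\alpha)\in\dom(q)$, let
\[
\hat q(\xi,\alpha)=(b_\xi\rest\alpha,\ q(\xi,\alpha))\in T\times\kappa .
\]
Note that $\alpha$ can be recovered from $\hat q(\xi,\alpha)$.

The next definition and lemma will be used, with these fixed $T$ and $b_\xi$, in $\kappa$-closed extensions of $V$.

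\begin{definition}
Let $\vec c=\langle c_\xi:\xi<\lambda\rangle$ be a sequence of colourings of $\kappa^+$. The poset $\mathbb Q(\vec c\,)$, ordered by reverse inclusion, consists of the partial functions $q$ from $\lambda\times\kappa^+$ to $\kappa$ with $|q|<\kappa$ such that, for $\xi\ne\zeta$ and $\alpha\neq\beta$,
\begin{equation}\tag{$*$}
\hat q(\xi,\alpha)=\hat q(\zeta,\alpha)\ \text{ and }\ \hat q(\xi,\beta)=\hat q(\zeta,\beta)
\ \implies\ c_\xi\{\alpha,\beta\}=c_\zeta\{\alpha,\beta\}
\end{equation}
whenever the four values on the left are defined.
\end{definition}

\begin{lemma} \label{qlemma}
Let $\mathbb Q=\mathbb Q(\vec c\,)$.
\begin{enumerate}
\item The union of a directed set of fewer than $\kappa$ conditions is a condition.
\item If we extend a condition $q$ to fewer than $\kappa$ new arguments, giving them distinct values outside the range of $q$, the result is a condition.
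\item $\mathbb Q$ adds a colouring of $T\times\kappa$ into which every $c_\xi$ embeds.
\item $\mathbb Q$ adds $\lambda$ distinct functions from $\kappa$ to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) holds because each instance of $(*)$ involves only four arguments. Clause (2) holds because the new arguments cannot occur in a true hypothesis of $(*)$.

By (2), the union $f$ of the generic filter is defined on all of $\lambda\times\kappa^+$, and it satisfies $(*)$. So we may define
\[
C\{\hat f(\xi,\alpha),\hat f(\xi,\beta)\}=c_\xi\{\alpha,\beta\}\qquad(\xi<\lambda,\ \alpha\ne\beta),
\]
and give all other pairs the colour $0$. Then $\alpha\mapsto\hat f(\xi,\alpha)$ embeds $c_\xi$ into $C$, proving (3). Finally, by (2) and density the functions $\langle f(\xi,\alpha):\alpha<\kappa\rangle$ for $\xi<\lambda$ are distinct.
\end{proof}

\section{The main construction} \label{mainsection}

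We iterate $\mathbb Q$ for $\kappa^{++}$ steps with supports of size less than $\kappa$. It is convenient to use conditions whose coordinates lie in $V$. For a partial function $p$ on $\kappa^{++}\times\lambda\times\kappa^+$, let $p\rest k$ be its restriction to $k\times\lambda\times\kappa^+$, and let $p_k(\xi,\alpha)=p(k,\xi,\alpha)$.

We define $\mathbb Q^*_i$ by recursion on $i\le\kappa^{++}$. Given $\mathbb Q^*_k$, we choose $\mathbb Q^*_k$-names $\dot c^k_\xi$, for $\xi<\lambda$, for colourings of $\kappa^+$, and we let $\dot{\mathbb Q}_k$ name $\mathbb Q(\langle\dot c^k_\xi:\xi<\lambda\rangle)$. The choice of names is arbitrary for the moment. Conditions in $\mathbb Q^*_i$ are the partial functions $p$ from $i\times\lambda\times\kappa^+$ to $\kappa$ such that $|p|<\kappa$ and, for all $k<i$,
\[
p\rest k\in\mathbb Q^*_k\quad\text{and}\quad p\rest k\forces p_k\in\dot{\mathbb Q}_k .
\]
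The ordering is reverse inclusion. Induction on $i$, using Lemma \ref{qlemma}(1) and (2), gives the following.
\begin{enumerate}
\item[(a)] If $k<i$, $p\in\mathbb Q^*_i$, and $r\in\mathbb Q^*_k$ extends $p\rest k$, then $r\cup p\in\mathbb Q^*_i$. So $\mathbb Q^*_k$ is a complete subposet of $\mathbb Q^*_i$.
\item[(b)] The union of a directed set of fewer than $\kappa$ conditions is a condition. So $\mathbb Q^*_i$ is $\kappa$-directed closed.
\item[(c)] The domain of a condition can be enlarged by any fewer than $\kappa$ elements of $i\times\lambda\times\kappa^+$.
\end{enumerate}
By (b), $\mathbb Q^*_k$ forces that all conditions in $\dot{\mathbb Q}_k$ lie in $V$, so $\mathbb Q^*_{k+1}$ embeds densely in $\mathbb Q^*_k*\dot{\mathbb Q}_k$.

\begin{lemma} \label{cc}
Each $\mathbb Q^*_i$ is $\kappa^+$-cc.
\end{lemma}

\begin{proof}
Call a condition $p$ \emph{determined} if its domain is a rectangle $R_p\times a_p$, with $R_p\subseteq i\times\lambda$ and $a_p\subseteq\kappa^+$, and $p\rest k$ decides $\dot c^k_\xi\{\alpha,\beta\}$ for all $(k,\xi)\in R_p$ and all distinct $\alpha,\beta\in a_p$. These conditions are dense. To see this, use (c) to make the domain a rectangle, then use (a) and (b) to decide the fewer than $\kappa$ colours associated with that rectangle. Repeat these two steps $\omega$ times and take the union.

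For determined $p$, we record the decisions by setting
\[
C_p\bigl(k,\{\hat p_k(\xi,\alpha),\hat p_k(\xi,\beta)\}\bigr)=\text{the value which $p\rest k$ forces on $\dot c^k_\xi\{\alpha,\beta\}$}
\]
for $(k,\xi)\in R_p$ and distinct $\alpha,\beta\in a_p$. Since $p\rest k$ forces $(*)$ for $p_k$, this defines a function $C_p$, of size less than $\kappa$ and with values in $\kappa$.

Suppose we are given $\kappa^+$ determined conditions. As $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma lets us thin the family to one of size $\kappa^+$ in which:
\begin{itemize}
\item the sets $R_p$ form a $\Delta$-system with root $R$, and the sets $a_p$ form a $\Delta$-system with root $a$;
\item for any two members $p$ and $q$, both $p\cup q$ and $C_p\cup C_q$ are functions.
\end{itemize}
Choose $\theta<\kappa^+$ so large that $b_\xi\rest\theta\ne b_\zeta\rest\theta$ whenever $\xi\ne\zeta$ both occur as second coordinates in $R$. The sets $a_p\setminus a$ are disjoint, so at most $\kappa$ of them meet $\theta$. Choose distinct $p$ and $q$ for which they do not, and let $r=p\cup q$.

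We show by induction on $k\le i$ that $r\rest k\in\mathbb Q^*_k$. Only the successor step needs an argument. So suppose that $k<i$ and $r\rest k\in\mathbb Q^*_k$, and that $\xi\ne\zeta$ and $\alpha\ne\beta$ satisfy
\[
\hat r_k(\xi,\alpha)=\hat r_k(\zeta,\alpha)=v,\qquad \hat r_k(\xi,\beta)=\hat r_k(\zeta,\beta)=w .
\]
We must check that $r\rest k\forces\dot c^k_\xi\{\alpha,\beta\}=\dot c^k_\zeta\{\alpha,\beta\}$.

\smallskip
\noindent{\bf Case 1:} One of $a_p$, $a_q$ contains both $\alpha$ and $\beta$. Say that $a_p$ does. If $(k,\xi)\in R_p$, then $(k,\xi,\alpha)$ and $(k,\xi,\beta)$ both lie in $\dom(p)$, and otherwise they both lie in $\dom(q)$. Either way, $r\rest k$ forces that $\dot c^k_\xi\{\alpha,\beta\}=(C_p\cup C_q)(k,\{v,w\})$. The same holds for $\zeta$, as required.

\smallskip
\noindent{\bf Case 2:} Otherwise. By symmetry we may assume $\alpha\in a_p\setminus a_q$ and $\beta\in a_q\setminus a_p$. Then the two triples ending in $\alpha$ lie in $\dom(p)$, and the two ending in $\beta$ lie in $\dom(q)$. So $(k,\xi),(k,\zeta)\in R$. Since $\alpha\in a_p\setminus a$ we have $\alpha\ge\theta$, and therefore $b_\xi\rest\alpha\ne b_\zeta\rest\alpha$. This contradicts $\hat r_k(\xi,\alpha)=\hat r_k(\zeta,\alpha)$, so this case does not arise.

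\smallskip
Hence $r$ is a common extension of $p$ and $q$.
\end{proof}

Thus each $\mathbb Q^*_i$ preserves cardinals. It has size at most $\lambda$, and $\lambda^{\kappa^+}=\lambda$ in $V$, so counting nice names shows that it forces $2^{\kappa^+}=\lambda$. We may therefore choose the names, recursively, so that $\mathbb Q^*_k$ forces $\langle\dot c^k_\xi:\xi<\lambda\rangle$ to list all colourings of $\kappa^+$. With this choice, let $\mathbb Q^*=\mathbb Q^*_{\kappa^{++}}$.

\begin{lemma} \label{colourings}
In the extension by $\mathbb Q^*$ we have $2^\kappa=2^{\kappa^+}=\lambda$, and there are colourings $C_k$ of $T\times\kappa$, for $k<\kappa^{++}$, such that every colouring of a set of size $\kappa^+$ embeds into some $C_k$.
\end{lemma}

\begin{proof}
We have seen that $2^{\kappa^+}=\lambda$, and $2^\kappa\ge\lambda$ by Lemma \ref{qlemma}(4). Let $C_k$ be the colouring added at stage $k$ according to Lemma \ref{qlemma}(3). By Lemma \ref{cc}, a nice name for a colouring of $\kappa^+$ involves at most $\kappa^+$ conditions, so it is a $\mathbb Q^*_k$-name for some $k<\kappa^{++}$. The colouring is then listed at stage $k$, and so embeds into $C_k$.
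\end{proof}

\section{Universal graphs} \label{graphsection}

We identify a graph on a set $S$ with a function from $[S]^2$ to $2$. Thus if $C$ is a colouring and $d:\kappa\to2$, then $d\circ C$ is a graph.

\begin{lemma}[Transfer Lemma] \label{transfer}
Let $W[H]$ be a generic extension of $W$ by a $\kappa^+$-cc poset. Suppose that $d:\kappa\to2$ is in $W[H]$, and that every $g:\kappa\to2$ in $W[H]$ equals $d\circ c$ for some $c:\kappa\to\kappa$ in $W$. Let $\mathcal C\in W$ be a family of colourings such that, in $W$, every colouring of a set of size $\kappa^+$ embeds into a member of $\mathcal C$. Then in $W[H]$ every graph on $\kappa^+$ embeds into $d\circ C$ for some $C\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $G\in W[H]$ be a graph on $\kappa^+$. For each $\alpha<\kappa^+$ there is an injection of $\alpha$ into $\kappa$ in $W$. So, working in $W[H]$, we can choose functions $c_\alpha:\alpha\to\kappa$, each of which lies in $W$, such that
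\[
G\{\beta,\alpha\}=d(c_\alpha(\beta))\qquad\text{for all }\beta<\alpha .
\]
By the $\kappa^+$-cc there is in $W$ an array $\langle c_{\alpha,\eta}:\alpha<\kappa^+,\ \eta<\kappa\rangle$ of functions $c_{\alpha,\eta}:\alpha\to\kappa$ such that each $c_\alpha$ equals $c_{\alpha,\eta(\alpha)}$ for some $\eta(\alpha)<\kappa$.

In $W$, define a colouring $c^*$ of $\kappa^+\times\kappa$ by
\[
c^*\{(\beta,\eta'),(\alpha,\eta)\}=c_{\alpha,\eta}(\beta)\qquad\text{for }\beta<\alpha,
\]
giving colour $0$ to pairs with equal first coordinates. Let $e$ embed $c^*$ into some $C\in\mathcal C$. In $W[H]$, let $f(\alpha)=e(\alpha,\eta(\alpha))$. Then $f$ is injective, and for $\beta<\alpha$
\[
d\bigl(C\{f(\beta),f(\alpha)\}\bigr)=d\bigl(c_{\alpha,\eta(\alpha)}(\beta)\bigr)=G\{\beta,\alpha\}.
\]
So $f$ embeds $G$ into $d\circ C$ as an induced subgraph.
\end{proof}

To assemble the model we use two standard results.
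\begin{itemize}
\item If a supercompact cardinal is consistent, then it is consistent together with GCH (see Menas \cite{Menas}).
\item If $\kappa$ is supercompact, then there is a $\kappa$-cc poset of size $\kappa$ after which $\kappa$ is supercompact and stays supercompact in every $\kappa$-directed closed extension (Laver \cite{Laver}).
\end{itemize}

Start with GCH and a supercompact $\kappa$, and force with Laver's poset. This preserves GCH at and above $\kappa$. Next force with $\Add(\kappa^+,\lambda)$, obtaining a model $V$ in which $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\lambda$. Let $W$ be an extension of $V$ by $\mathbb Q^*$. The poset $\Add(\kappa^+,\lambda)*\dot{\mathbb Q}^*$ is $\kappa$-directed closed, so $\kappa$ is supercompact in $W$. By Lemma \ref{colourings}, $W$ satisfies $2^\kappa=2^{\kappa^+}=\lambda$ and contains the colourings $C_k$ for $k<\kappa^{++}$.

We can now apply Sections \ref{filtersection} and \ref{psection} with $W$ as the ground model. Let $H$ be $\mathbb P$-generic over $W$. By Corollary \ref{alephomega}, in $W[H]$ the cardinal $\kappa$ is $\aleph_\omega$ and is strong limit. Since $\mathbb P$ is $\kappa^+$-cc and has size at most $\lambda$, cardinals above $\kappa$ are preserved, and counting nice names shows that $2^\kappa=2^{\kappa^+}=\lambda$ still holds.

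Finally, identify $V_\kappa^W$ with $\kappa$ by a bijection in $W$. Lemma \ref{decoding} then supplies the function $d$ required in Lemma \ref{transfer}. So the graphs $d\circ C_k$ for $k<\kappa^{++}$, each of which has $\kappa^+$ vertices, are jointly universal in $W[H]$. This proves the theorem of \cite{CDM}:

\begin{theorem} \label{main}
If ZFC is consistent with a supercompact cardinal, then it is consistent that $\aleph_\omega$ is strong limit, $2^{\aleph_\omega}=2^{\aleph_{\omega+1}}=\aleph_{\omega+3}$, and there is a jointly universal family of $\aleph_{\omega+2}$ graphs on $\aleph_{\omega+1}$.
\end{theorem}

\section{Afterword} \label{after}

As in \cite{CDM}, the value $\aleph_{\omega+3}$ can be replaced by $\aleph_{\omega+n}$ for any finite $n\ge3$. One takes $\lambda=\kappa^{+n}$ and $\mathbb C(\alpha)=\coll(\alpha^{+(n+1)},{<}\kappa)$, and the proofs are otherwise unchanged.

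We end with two comments on the Transfer Lemma.
\begin{itemize}
\item It does not depend on how the colourings were obtained. If $\kappa$ is $2^\kappa$-supercompact, $\kappa^+<2^\kappa<\kappa^{+\omega}$, and there is a single universal colouring of $\kappa^+$, then the corresponding $\mathbb P$ forces that SCH fails at $\aleph_\omega$ and $u_{\aleph_{\omega+1}}=1$. The consistency of this conclusion is one of the questions in \cite{CDM}. We have not constructed such a ground model here.
\item Its proof uses that every vertex has at most $\kappa$ predecessors. It therefore does not replace the directedness hypothesis of \cite{PoSh} for graphs on cardinals above $\kappa^+$.
\end{itemize}

\end{document}
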